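\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\lf}{\mathfrak l}
\newcommand{\uf}{\mathfrak u}
\newcommand{\q}{\mathfrak q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title[The center and linkage in positive characteristic]{The center and the linkage principle for basic classical Lie superalgebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

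\begin{abstract}
We determine the center of the enveloping algebra of the general linear and ortho-symplectic Lie superalgebras in every odd characteristic, and of the exceptional ones in characteristic $p>3$. The answer consists of analogues of the theorems of Harish-Chandra and Veldkamp. From it we derive the linkage principle and its converse for every $p$-character, and we count the simple supermodules in every block, typical or not. For $GL(m|n)$ we identify the completions of the Harish-Chandra center with those of the equivariant cohomology of a Nakajima quiver variety, and deduce that the center is free over the $p$-center.
\end{abstract}
\maketitle

\section*{Introduction}

This paper describes the center of $U(\g)$, where $\g$ is a basic classical Lie superalgebra over a field of characteristic $p$, and uses it to sort all simple $\g$-supermodules into blocks. We show that the Harish-Chandra center consists of the Weyl group invariant polynomials $f$ such that $f(\lambda+\alpha)=f(\lambda)$ whenever $\alpha$ is an isotropic root orthogonal to $\lambda$, and that together with the $p$-center it generates the whole center (Theorem \ref{center}). For every $p$-character, the blocks are then the classes of the corresponding equivalence relation (Theorem \ref{blocks}). The number of simple supermodules in a block is the number of simple $\g_0$-modules whose Harish-Chandra parameters lie in that class (Theorem \ref{count}).

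In characteristic zero, linkage is explained by the description of the center due to Sergeev, Kac and Gorelik \cite{ser,kac,gor}. For reductive Lie algebras in characteristic $p$, the center was found in \cite{veld,kw,mr}, the blocks in \cite{bg}, and the number of simple modules in \cite{bmr}.

For supergroups in characteristic $p$ much less has been available. Marko and Zubkov \cite{mz} obtained necessary conditions for the linkage of rational supermodules over ortho-symplectic supergroups by Doty's method \cite{doty}, which does not use the center. For $GL(m|n)$ see \cite{kuj,mzgl}; central distributions of this supergroup are studied in \cite{mzc}. Wang and Zhao \cite{wz} initiated the theory for arbitrary $p$-characters. Typical blocks in type I are treated in \cite{zhao,shib}. Shu, Zheng and Ren \cite{szr} proved that the centers of $U(\g)$ and $U(\g_0)$ have isomorphic fields of fractions. To our knowledge, the center itself, and the blocks and numbers of simple supermodules for general $p$-characters, had not been determined. Our results concern $U(\g)$; we make no claim about the center of $Dist(G)$.

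Since $U(\g)$ is free over the $p$-center, its center can be computed in codimension one. Reductions of this kind are familiar from \cite{ajs}. Along the isotropic walls we use chains of adjacent Borel supersubalgebras, as in \cite{doty,mz}. Along the remaining walls the quadratic Casimir element turns out to suffice.

Section 1 contains notation and the facts about $\g_0$ that we need. In Section 2 we compare baby Verma modules for adjacent Borel supersubalgebras. Section 3 treats regular semisimple $p$-characters by reduction to $\mathfrak{gl}(1|1)$. The center is determined in Section 4, the blocks in Section 5, and the number of simple supermodules in Section 6. In Section 7 we relate the center for $GL(m|n)$ to quiver varieties.

\section{Notations}

\subsection{Supergroups and roots}
Let $K$ be an algebraically closed field of characteristic $p>2$. Let $G$ be $GL(m|n)$ or $SpO(2n|l)$ (see \cite{sw,mz}) or, if $p>3$, a supergroup of type $G(3)$, $F(4)$ or $D(2|1;\zeta)$ with $\zeta\in K\setminus\{0,-1\}$ (see \cite{csw}). Write $\g=\g_0\oplus\g_1$ for its Lie superalgebra. Fix a maximal torus $T$ of the largest even subgroup $G_{ev}$, with Lie algebra $\h$, normalizer $N$, Weyl group $W$ and character group $X$. Let $\Phi=\Phi_0\cup\Phi_1$ be the set of roots, and put $\Lambda=X/pX\subset\h^*$. An element of $\frac12X$ and its image in $\h^*$ are denoted by the same letter.

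The following properties are read off from the root systems.
\begin{enumerate}
\item[(a)] The root spaces are one-dimensional and $\g^T=\h$. There is an even nondegenerate invariant supersymmetric form on $\g$, and it induces a nondegenerate $W$-invariant form $(.,.)$ on $\h^*$.
\item[(b)] Every root is nonzero in $\h^*$. Two roots are proportional in $\h^*$ only if they are proportional in $X$.
\item[(c)] The roots on a line are $\pm\alpha$ with $\alpha$ even and $(\alpha,\alpha)\ne0$; or $\pm\alpha,\pm2\alpha$ with $\alpha$ odd and $(\alpha,\alpha)\neq0$; or $\pm\alpha$ with $\alpha$ odd and $(\alpha,\alpha)=0$. In the last case $\alpha$ is called \emph{isotropic}.
\end{enumerate}
Put $H_\alpha=\{\lambda\in\h^*\mid(\lambda,\alpha)=0\}$.

The roots divide $\mathrm{Hom}(X,\mathbb R)$ into chambers. A chamber $c$ determines a positive system $\Phi^+(c)$ and a Borel supersubalgebra $\bb_c=\h\oplus\n_c$. Let $\rho_i(c)$ be the half-sum of $\Phi^+(c)\cap\Phi_i$, and $\rho(c)=\rho_0(c)-\rho_1(c)$. The images of these weights in $\h^*$ lie in $\Lambda$. We fix a standard chamber and omit it from the notation.

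\subsection{The $p$-center}
Let $U=U(\g)$, and let $Z$ be the center of the associative algebra $U$. Before Section 6, a module is a module over the underlying algebra, and parity is ignored.

The elements $x^p-x^{[p]}$, $x\in\g_0$, generate a polynomial algebra $Z_p\subset Z$, over which $U$ is free of finite rank. A $p$-character $\chi\in\g_0^*$ defines the closed point of $\Spec Z_p$ given by $x^p-x^{[p]}=\chi(x)^p$. The fibre of $U$ at this point is $U_\chi(\g)$. We write $u(\mathfrak a)$ for the restricted enveloping algebra of $\mathfrak a$.

Let $S=K[\h^*]$, and let $A=S^\Lambda$ be the algebra of invariants under translations by $\Lambda$. It is generated by the elements $h^p-h^{[p]}$, $h\in\h$. We also regard $A$ as the quotient of $Z_p$ defined by the $p$-characters that vanish on all root vectors. The image of $\lambda\in\h^*$ in $\Spec A$ is such a $p$-character, denoted $\chi_\lambda$. Put
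\[d=\prod_{\alpha\in\Phi_0}\bigl((\alpha^\vee)^p-\alpha^\vee\bigr)\in A^W.\]
Thus $d(\lambda)\ne0$ if and only if $\lambda(\alpha^\vee)\notin\Fp$ for all even $\alpha$.

Up to a central isogeny whose degree is a power of $2$, the group $G_{ev}$ satisfies the standard hypotheses of \cite{jan}. Hence the following facts hold; see \cite{jan,jan2,mr,bg}. The superscript $(1)$ denotes the Frobenius twist.
\begin{enumerate}
\item[(F1)] The map $Z_p\to A$ identifies $Z_p^{G_{ev}}$ with $A^W$, and $Z_p$ is faithfully flat over $A^W$. The algebras $A^W$ and $S^W$ are polynomial.
\item[(F2)] The group $W$ acts freely on $\Spec A[1/d]$, and
\[\Spec Z_p[1/d]\simeq G_{ev}^{(1)}\times^{N^{(1)}}\Spec A[1/d].\]
\item[(F3)] The $\rho_0$-shifted Harish-Chandra map identifies $U(\g_0)^{G_{ev}}$ with $S^W$. The center of $U(\g_0)$ is $\widetilde Z=Z_p\otimes_{A^W}S^W$, and it is a normal domain.
\end{enumerate}

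\subsection{Linkage}
Put $Z_{HC}=Z^{G_{ev}}$. An element $z\in Z_{HC}$ has $T$-weight zero, so it lies in $U(\h)+U\n$. Hence there is a homomorphism $\gamma:Z_{HC}\to S$ such that $z$ acts by $\gamma(z)(\lambda)$ on every vector of weight $\lambda-\rho$ killed by $\n$. On $Z_p^{G_{ev}}$ it is the isomorphism of (F1).

Let $\sim$ be the equivalence relation on $\h^*$ generated by
\[\lambda\sim w\lambda\quad(w\in W),\qquad \lambda\sim\lambda+\alpha\quad(\alpha\text{ isotropic},\ \lambda\in H_\alpha).\]
Each class lies in an orbit of the finite group $W\ltimes\Lambda$. Define
\[J=\{f\in S\mid f(\lambda+\alpha)=f(\lambda)\text{ for all isotropic }\alpha\text{ and }\lambda\in H_\alpha\},\qquad I=J^W.\]
Then $A^W\subset I\subset S^W$. The algebra $J$ is the kernel of the $A$-linear map
\begin{equation}\label{delta}
S\to\bigoplus_{\alpha\text{ isotropic}}K[H_\alpha],\qquad f\mapsto\bigl((f(\cdot+\alpha)-f)|_{H_\alpha}\bigr)_\alpha .
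\end{equation}
In particular, the conditions defining $J$ and $I$ are preserved by localization and completion.

\section{Adjacent Borel supersubalgebras}

Suppose that $\chi$ vanishes on $\n_c\cap\g_0$ and agrees with $\chi_\lambda$ on $\h$. The baby Verma module is
\[M_{c,\chi}(\lambda)=U_\chi(\g)\otimes_{U_\chi(\bb_c)}K_{\lambda-\rho(c)}.\]
If $\chi=\chi_\lambda$, we denote it by $M_c(\lambda)$; this is defined for every chamber $c$.

Let $c$ and $c'$ be adjacent chambers, and let $\alpha\in\Phi^+(c)$ be the indivisible root separating them. Let $\lf$ be the sum of $\h$ and the root spaces on the line through $\alpha$, and let $\uf=\n_c\cap\n_{c'}$. Then $\uf$ is an ideal of $\lf\oplus\uf=\bb_c+\bb_{c'}$. Choose root vectors $x,y$ of weights $\alpha,-\alpha$.

If $\alpha$ is isotropic, we normalize them by $\mu([x,y])=(\mu,\alpha)$. The supertrace of $[x,y]$ on $\uf$ is zero, and therefore
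\begin{equation}\label{rho}
(\rho(c),\alpha)=0.
\end{equation}

\begin{lm}\label{adjacent}
Assume that $d(\lambda)\neq0$ and, if $\alpha$ is isotropic, that $\lambda\notin H_\alpha$. Then $M_{c'}(\lambda)\simeq M_c(\lambda)$.
\end{lm}
\begin{proof}
Both modules are induced from baby Verma modules of $\lf$, extended by zero on $\uf$. It suffices to compare the latter. The one for $c$ is generated by a vector $v$ of weight $\mu=\lambda-\rho(c)$. It has a basis $y^jv$, $0\le j<e$, and $y^ev=0$. Here $e=p$, $2p$ or $2$ in the three cases of (c).

If $\alpha$ is even, then in the usual normalization
\[xy^jv=j(\mu(\alpha^\vee)-j+1)y^{j-1}v.\]
If $\alpha$ is odd and not isotropic, normalize $[x,y]=h=(2\alpha)^\vee$. Then
\[xy^{2i}v=-i\,y^{2i-1}v,\qquad xy^{2i+1}v=(\mu(h)-i)y^{2i}v.\]
If $\alpha$ is isotropic, then $xyv=(\lambda,\alpha)v$ by \eqref{rho}.

In each case our assumptions make $xy^jv$ a nonzero multiple of $y^{j-1}v$ for $0<j<e$. Thus $y^{e-1}v$ generates the module, and it is killed by $y$. Now $\rho(c')=\rho(c)-\alpha$ in the first two cases and $\rho(c')=\rho(c)+\alpha$ in the third. Hence $y^{e-1}v$ has weight $\lambda-\rho(c')$. We obtain a surjection between modules of the same dimension.
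\end{proof}

\begin{cor}\label{chain}
Let $c,c'$ be any chambers. If $d(\lambda)\ne0$ and no isotropic root separating $c$ from $c'$ is orthogonal to $\lambda$, then $M_{c'}(\lambda)\simeq M_c(\lambda)$.
\end{cor}
\begin{proof}
Apply Lemma \ref{adjacent} along a shortest chain of adjacent chambers.
\end{proof}

\section{Regular semisimple $p$-characters}

\subsection{The case of $\mathfrak{gl}(1|1)$}
Let $\alpha$ be isotropic and $\lf=\h\oplus Kx\oplus Ky$, as above. Let $V(\mu)$ be the $\lf$-module with basis $v,yv$, where $v$ has weight $\mu$ and $xv=0$. It is simple if $\mu\notin H_\alpha$. Otherwise it has the one-dimensional submodule $Kyv$. Every simple finite-dimensional $\lf$-module is a quotient of some $V(\mu)$, and hence also a submodule of some $V(\mu')$.

\begin{lm}\label{gl11}
A central element of $U(\lf)$ acts on $V(\mu)$ by a scalar $f(\mu)$. This identifies the center of $U(\lf)$ with
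$\{f\in S\mid f(\mu-\alpha)=f(\mu)\text{ for }\mu\in H_\alpha\}$.
\end{lm}
\begin{proof}
The PBW basis shows that $U(\lf)$ acts faithfully on $\bigoplus_\mu V(\mu)$. An element commuting with $\h$ has the form $f+yxg$ with $f,g\in S$. It acts on $v$ by $f(\mu)$ and on $yv$ by $f(\mu-\alpha)+(\mu,\alpha)g(\mu-\alpha)$. Since $V(\mu)$ is generically simple, the element is central if and only if these two polynomials coincide. For a given $f$, a suitable $g$ exists precisely under the stated condition, and it is unique.
\end{proof}

\subsection{Reduction to a Levi supersubalgebra}
Call an isotropic root $\alpha$ \emph{critical} at $\chi\in\Spec A$ if $\chi=\chi_\lambda$ for some $\lambda\in H_\alpha$. Let $\Omega\subset\Spec A[1/d]$ be the open subset where at most one pair $\pm\alpha$ is critical. By (b), hyperplanes $H_\alpha$ belonging to different lines of roots are not parallel. Their images in $\Spec A$ are therefore distinct irreducible divisors. So the complement of $\Omega$ in $\Spec A[1/d]$ has codimension at least two.

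Fix a closed point $\chi\in\Omega$. If $\alpha$ is critical at $\chi$, choose adjacent chambers $c,c'$ separated by $\alpha$, and define $\lf$ and $\uf$ as in Section 2. If no root is critical, choose any $c$ and put $\lf=\h$, $\uf=\n_c$. In both cases there is a chamber $\bar c$ separated from $c$ by exactly the roots of $\uf$ and their negatives.

The next lemma is a case of the reduction of Kac--Weisfeiler type in \cite{wz}. We give a proof in the form that we need.

\begin{lm}\label{morita}
The $U_\chi(\g)$-module $Q=U_\chi(\g)/U_\chi(\g)\uf$ is faithful.
\end{lm}
\begin{proof}
The algebra $u(\uf)$ is local and Frobenius; let $q$ be its dimension. A finite-dimensional $u(\uf)$-module $M$ satisfies $\dim M\le q\dim M^\uf$, with equality if and only if it is free.

Let $\chi_\lambda=\chi$. By Corollary \ref{chain} we have $M_c(\lambda)\simeq M_{\bar c}(\lambda)$, so this module is free over $u(\uf)$. Write $M_c(\lambda)=Q\otimes_{U_\chi(\lf)}V$, where $V$ is the baby Verma module of $\lf$. Comparing dimensions gives $M_c(\lambda)^\uf=V$.

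Every simple $U_\chi(\lf)$-module $E$ embeds in such a $V$. Hence $(Q\otimes_{U_\chi(\lf)}E)^\uf=E$. It follows that $Q\otimes_{U_\chi(\lf)}E$ is simple and is free over $u(\uf)$. Every simple $U_\chi(\g)$-module has nonzero $\uf$-invariants, so it is of this form.

Consequently all finite-dimensional $U_\chi(\g)$-modules are free over $u(\uf)$. The functor $M\mapsto M^\uf=\mathrm{Hom}(Q,M)$ is thus exact and kills no nonzero module. So $Q$ is a projective generator.
\end{proof}

For an $A$-algebra $R$ put $U_R=U\otimes_{Z_p}R$.

\begin{pr}\label{cartan}
The action on the modules $M_c(\lambda)$ identifies the center of $U_{A[1/d]}$ with $J[1/d]$. The identification does not depend on $c$. Under it, $N$ acts through the natural action of $W$.
\end{pr}
\begin{proof}
Let $R$ be the local ring of $A$ at a closed point $\chi\in\Omega$. Put $U_R(\lf)=U(\lf)\otimes_AR$ and $Q_R=U_R/U_R\uf$. Then $Q_R$ is a free right $U_R(\lf)$-module of rank $q$. The homomorphism
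\[U_R\to\End_{U_R(\lf)}(Q_R)\]
is a map between free $R$-modules of equal rank. It is injective on the closed fibre by Lemma \ref{morita}, so it is an isomorphism.

Hence $U_R$ and $U_R(\lf)$ have the same center, compatibly with induction. By Lemma \ref{gl11} and \eqref{rho}, this center is $J\otimes_AR$; the conditions belonging to non-critical roots disappear after localization. Here a function $f$ corresponds to the element acting on $M_c(\lambda)$ by $f(\lambda)$ for general $\lambda$. By Corollary \ref{chain}, this description is independent of $c$, and so of $\chi$.

Since $U_{A[1/d]}$ is free over the normal ring $A[1/d]$, it is the intersection of the rings $U_R$. Likewise $J[1/d]$ is the intersection of the rings $J\otimes_AR$, because each defining condition can be tested on a dense subset of $H_\alpha$. This proves the first two statements. Finally, twisting by a representative of $w\in W$ takes $M_c(\lambda)$ to $M_{wc}(w\lambda)$.
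\end{proof}

\section{The center of $U(\g)$}

\begin{lm}\label{generic}
The map $\gamma$ induces an isomorphism $Z_{HC}[1/d]\simeq I[1/d]$. Multiplication gives an isomorphism $Z_p\otimes_{A^W}I[1/d]\simeq Z[1/d]$.
\end{lm}
\begin{proof}
The first Frobenius kernel of $G_{ev}$ acts trivially on $Z$. So $Z$ is a $G_{ev}^{(1)}$-equivariant $Z_p$-module. By (F2), the functor $-\otimes_{Z_p}A[1/d]$ is an equivalence from equivariant $Z_p[1/d]$-modules to $N^{(1)}$-equivariant $A[1/d]$-modules, and it preserves invariants.

We claim that it takes $Z[1/d]$ to the center of $U_{A[1/d]}$. The action map
\[G_{ev}\times\Spec A[1/d]\to\Spec Z_p\]
is flat, and the pull-back of $U$ is the algebra $K[G_{ev}]\otimes U_{A[1/d]}$. Taking the center commutes with flat base change. Restriction to the identity of $G_{ev}$ gives the claim.

By Proposition \ref{cartan}, the image of $Z[1/d]$ is $J[1/d]$. Taking invariants gives $Z_{HC}[1/d]\simeq I[1/d]$, and this map is $\gamma$ by construction. The multiplication map corresponds to $A\otimes_{A^W}I[1/d]\to J[1/d]$. This is an isomorphism by Galois descent, since $W$ acts freely on $\Spec A[1/d]$.
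\end{proof}

Define $\kappa\in S^W$ by $\kappa(\lambda)=(\lambda,\lambda)$. The quadratic Casimir element lies in $Z_{HC}$, and its image under $\gamma$ is $\kappa-(\rho,\rho)$.

\begin{lm}\label{casimir}
If $\q$ is a prime of height one in $A^W$ that contains $d$, then $(S^W)_\q=(A^W)_\q[\kappa]$.
\end{lm}
\begin{proof}
The zero set of $\q$ is the image of $H_\alpha$ for an even root $\alpha$. Let $\lambda$ be a general closed point of $H_\alpha$. Let $F$ be the scheme-theoretic fibre of $\Spec S^W\to\Spec A^W$ containing the image of $\lambda$. By Nakayama's lemma it suffices to show that $\kappa$ embeds $F$ in the affine line.

The points of $F$ are the $W$-orbits of the weights $\lambda+\mu$, $\mu\in\Lambda$. For $\mu,\nu\in\Lambda$ we have
\[\kappa(\lambda+\mu)-\kappa(\lambda+\nu)=2(\lambda,\mu-\nu)+\kappa(\mu)-\kappa(\nu).\]
As $\lambda$ is general, this vanishes only if $\mu-\nu\in K\alpha$ and $\kappa(\mu)=\kappa(\nu)$. Then $\nu=\mu$ or $\nu=s_\alpha\mu$. Since $s_\alpha\lambda=\lambda$, the function $\kappa$ separates the points of $F$.

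An element of $W\ltimes\Lambda$ fixing $\lambda+\mu$ fixes $H_\alpha+\mu$ pointwise. Its linear part is orthogonal, so it is $1$ or $s_\alpha$. Thus the stabilizer of $\lambda+\mu$ is generated by the reflection in $H_\alpha+\mu$.

If $(\mu,\alpha)=0$, this stabilizer lies in $W$, and $F$ is reduced at the corresponding point. Otherwise the stabilizer in $W$ is trivial. Then $F$ is locally the subscheme $t^2=0$ of the line $\lambda+\mu+t\alpha$. The derivative of $\kappa$ along this line at $t=0$ is $2(\mu,\alpha)\neq0$. So $\kappa$ separates tangent vectors as well.
\end{proof}

\begin{theorem}\label{center}
The Harish-Chandra homomorphism $\gamma$ is an isomorphism from $Z_{HC}$ onto
\[I=\{f\in K[\h^*]^W\mid f(\lambda+\alpha)=f(\lambda)\text{ for all isotropic }\alpha\text{ with }(\lambda,\alpha)=0\}.\]
Multiplication is an isomorphism
\[Z_p\otimes_{Z_p^{G_{ev}}}Z_{HC}\simeq Z.\]
\end{theorem}
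\begin{proof}
Put $Z'=Z_p\otimes_{A^W}I$. By (F1) it is a subalgebra of $\widetilde Z$. Since $Z$ is torsion-free over $Z_p$, Lemma \ref{generic} gives
\[Z\subset Z[1/d]=Z'[1/d]\subset\widetilde Z[1/d].\]
We show that $Z=Z'$.

The algebra $Z$ is integral over $Z_p$, so $Z\subset\widetilde Z$ by (F3). By (b), the function $d$ does not vanish identically on $H_\alpha$ for isotropic $\alpha$. Thus, by \eqref{delta}, $d$ is a non-zero-divisor on $S^W/I$. By flatness it is a non-zero-divisor on $\widetilde Z/Z'$. Therefore $Z\subset\widetilde Z\cap Z'[1/d]=Z'$.

Conversely, let $z\in Z'$, regarded as a central element of $U[1/d]$. Let $\q$ be a prime of height one in $Z_p$. If $d\notin\q$, then $z\in U_\q$. If $d\in\q$, then $\q\cap A^W$ has height one by flatness. Lemma \ref{casimir} then gives
\[z\in\widetilde Z_\q=(Z_p)_\q[\kappa]\subset U_\q,\]
because $\kappa$ is represented by the Casimir element plus a constant. As $U$ is free over the normal ring $Z_p$, it is the intersection of the $U_\q$. Hence $z\in Z$.

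We have proved that $Z=Z'$. In particular $I\subset\gamma(Z_{HC})$. On the other hand, $\gamma$ is injective with image in $S\cap I[1/d]=I$.
\end{proof}

\begin{cor}
The algebras $Z$ and $Z_{HC}$ are purely even, finitely generated domains. The normalization of $Z$ is the center of $U(\g_0)$.
\end{cor}
\begin{proof}
The map $\gamma$ kills odd elements, and $I$ is finite over $A^W$. The product of the linear forms $(\cdot,\alpha)$ over all isotropic roots multiplies $S^W$ into $I$. So $\widetilde Z$ is finite and birational over $Z$.
\end{proof}

\section{Linkage for $U_\chi(\g)$}

\begin{lm}\label{separate}
Evaluation is a bijection from $\h^*/\!\sim$ onto the set of maximal ideals of $I$.
\end{lm}
\begin{proof}
Elements of $I$ are constant on classes, and $S$ is integral over $I$. So the map is well defined and surjective.

Distinct orbits of $W\ltimes\Lambda$ are separated by $A^W$. Fix an orbit $O$, and complete at the corresponding maximal ideal of $A^W$. Then $\widehat S=\prod_{\lambda\in O}\widehat S_\lambda$. The algebra $\widehat I$ consists of the $W$-invariant elements killed by the completion of \eqref{delta}. The characteristic function of each class in $O$ is such an element. Hence distinct classes give distinct maximal ideals.
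\end{proof}

Every $p$-character is $G_{ev}$-conjugate to one that vanishes on $\n\cap\g_0$. Assume that $\chi$ has this property. Let $\Lambda_\chi$ be the coset of $\Lambda$ consisting of all $\lambda$ with $\chi_\lambda|_\h=\chi|_\h$. Every simple $U_\chi(\g)$-module contains a weight vector killed by $\n$. It is therefore a quotient of $M_\chi(\lambda)$ for some $\lambda\in\Lambda_\chi$.

\begin{theorem}\label{blocks}
The blocks of $U_\chi(\g)$ are in bijection with the classes of $\sim$ contained in $W\Lambda_\chi$. The module $M_\chi(\lambda)$ belongs to the block labelled by the class of $\lambda$. Thus $M_\chi(\lambda)$ and $M_\chi(\mu)$ belong to the same block if and only if $\lambda\sim\mu$.
\end{theorem}
\begin{proof}
We follow the use of M\"uller's theorem in \cite{bg}. Complete over $Z_p$ at the maximal ideal $\mathfrak m$ of $\chi$. A central idempotent of $U_\chi(\g)$ lifts to an idempotent $e\in\widehat U$. The finitely generated modules $e\widehat U(1-e)$ and $(1-e)\widehat Ue$ vanish modulo $\mathfrak m$, so they are zero. Hence $e$ lies in the center of $\widehat U$, which is $\widehat Z$ by flatness.

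It follows that the blocks correspond to the primitive idempotents of $\widehat Z$, that is, to the maximal ideals of $Z/\mathfrak mZ$. By Theorem \ref{center},
\[Z/\mathfrak mZ=I/(\mathfrak m\cap A^W)I.\]
The points of $\h^*$ above $\mathfrak m\cap A^W$ form the set $W\Lambda_\chi$. Now apply Lemma \ref{separate}, and recall that $Z_{HC}$ acts on $M_\chi(\lambda)$ by evaluation at $\lambda$.
\end{proof}

The block idempotents are even, so this is also the block decomposition for supermodules considered up to parity shift. The case $\chi=0$ is that of the first Frobenius kernel of $G$.

\begin{ex}
Let $G=SpO(2n|2m+1)$ and let $\chi$ be nilpotent, so that $\Lambda_\chi=\Lambda$. In the notation of \cite{mz}, put $x_i=(\lambda,\delta_i)$ and $y_j=(\lambda,\epsilon_{\bar j})$. The group $W$ acts by signed permutations of the $x_i$ and of the $y_j$. A pair $x_i=y_j$ can be translated simultaneously by any element of $\Fp$. Hence the integers
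\[\#\{i\mid x_i=\pm a\}-\#\{j\mid y_j=\pm a\},\qquad a\in\Fp,\]
form a complete set of invariants of the block.
\end{ex}

\section{Simple supermodules in a block}

Keep $\chi$ as in Section 5. Let $\mathcal G$ be the Grothendieck group of finite-dimensional $U_\chi(\g)$-supermodules, taken modulo $[M]=[\Pi M]$ and tensored with $\mathbb Q$. Let $\mathcal G_0$ be the rational Grothendieck group of finite-dimensional $U_\chi(\g_0)$-modules.

For a class $B\subset W\Lambda_\chi$, let $\mathcal G^B$ be the span of the simple supermodules in the block $B$. Let $\mathcal G_0^B$ be the span of the simple $U_\chi(\g_0)$-modules on which $U(\g_0)^{G_{ev}}=S^W$ acts by evaluation at a point of $B$. Then $\mathcal G=\bigoplus_B\mathcal G^B$ and $\mathcal G_0=\bigoplus_B\mathcal G_0^B$. The ring $\mathbb Q[X]^W$ acts on $\mathcal G_0$ through tensor products with $G_{ev}$-modules.

\subsection{Restriction to the even part}

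\begin{lm}\label{restriction}
The restriction map $\Res:\mathcal G\to\mathcal G_0$ is an isomorphism. The character $f=\prod_{\alpha\in\Phi_1}(1+e^\alpha)$ acts invertibly on $\mathcal G_0$.
\end{lm}
\begin{proof}
Let $\Ind=U\otimes_{U(\g_0)}-$. By the PBW filtration, $\Res\Ind$ is multiplication by the class of $\bigwedge\g_1$. By the tensor identity, $\Ind\Res$ is multiplication by the class of $\Ind K$. Both modules have character $f$. It suffices to show that both operators are invertible.

Consider $X$-graded $u(\g)$-supermodules whose grading is compatible with the action of $\h$; these are the supermodules over the first Frobenius thickening of $G$. The simple ones are determined up to parity by their highest weights. Hence their Grothendieck ring, modulo parity shift, embeds in $\mathbb Z[X]$. This ring contains $f$ and $\mathbb Z[pX]$. It acts on $\mathcal G$, and each $e^{p\nu}$ acts as the identity.

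The element $f$ satisfies the characteristic polynomial of multiplication by $f$ on the free $\mathbb Z[pX]$-module $\mathbb Z[X]$. So the operator $\Ind\Res$ satisfies the characteristic polynomial of $f$ on $\mathbb Q[\Lambda]$. Since $\Lambda$ has odd order, each $1+e^\alpha$ is invertible in $\mathbb Q[\Lambda]$. The constant term of that polynomial is therefore nonzero. The same argument with $\g_0$ in place of $\g$ applies to $\Res\Ind$.
\end{proof}

\subsection{Families of baby Verma modules}
Let $B_{ev}\subset G_{ev}$ be the Borel subgroup with Lie algebra $\bb\cap\g_0$. It normalizes $\bb$. So a point $x$ of $\mathcal B=G_{ev}/B_{ev}$ determines conjugates $\bb_x,\n_x$ of $\bb,\n$, with a canonical isomorphism $\bb_x/\n_x\simeq\h$. For $\nu\in X$ let $\mathcal L_\nu=G_{ev}\times^{B_{ev}}K_\nu$.

For $\mu\in W\Lambda_\chi$, let $Y_\mu\subset\mathcal B$ be the reduced closed subvariety on which $\chi$ kills $\n_x\cap\g_0$ and induces $\chi_\mu$ on $\h$. It depends only on $\mu+\Lambda$. On $Y_\mu$ there are vector bundles $\mathcal M(\mu)$ and $\mathcal M_0(\mu)$ with fibres
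\[U_\chi(\g)\otimes_{U_\chi(\bb_x)}K_\mu\qquad\text{and}\qquad U_\chi(\g_0)\otimes_{U_\chi(\bb_x\cap\g_0)}K_\mu .\]
Note that the highest weight is not shifted here.

Let $\mathcal K_\mu$ be the rational Grothendieck group of coherent sheaves on $Y_\mu$, and $\mathcal K=\bigoplus_\mu\mathcal K_\mu$. Define $j:\mathcal K\to\mathcal G$ on $\mathcal K_\mu$ by
\[j[\mathcal F]=\sum_i(-1)^i\bigl[H^i(Y_\mu,\mathcal F\otimes\mathcal M(\mu))\bigr].\]
Define $j_0:\mathcal K\to\mathcal G_0$ in the same way, using $\mathcal M_0(\mu)$. The action of the Harish-Chandra centers shows that
\begin{equation}\label{where}
j(\mathcal K_\mu)\subset\mathcal G^B\ \text{ if }\mu+\rho\in B,\qquad j_0(\mathcal K_\mu)\subset\mathcal G_0^B\ \text{ if }\mu+\rho_0\in B.
\end{equation}

Let $e^\nu$, $\nu\in X$, act on $\mathcal K$ by the maps $\mathcal L_\nu\otimes-:\mathcal K_\mu\to\mathcal K_{\mu+\nu}$. The tensor identity, together with a $B_{ev}$-stable flag in a $G_{ev}$-module, shows that $j_0$ is $\mathbb Q[X]^W$-linear.

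As a bundle of $\g_0$-modules, $\mathcal M(\mu)$ has a PBW filtration. Its factors are induced from the $(\bb_x\cap\g_0)$-modules $\bigwedge^i(\g_1/\bb_x\cap\g_1)\otimes K_\mu$. Therefore
\begin{equation}\label{pbw}
\Res\circ j=j_0\circ\prod_{\alpha\in\Phi_1^+}(1+e^{-\alpha}).
\end{equation}

\begin{lm}\label{span}
The map $j_0$ is surjective.
\end{lm}
\begin{proof}
Let $\n^\circ\subset\mathcal O_{\mathcal B}\otimes\g_0$ be the bundle with fibres $\n_x\cap\g_0$. Let $\widetilde{\mathcal D}$ be the quotient of the sheaf of algebras $\mathcal O_{\mathcal B}\otimes U(\g_0)$ by the ideal generated by $\n^\circ$.

We use the following result from \cite[Sections 2 and 3.1]{bmr}. The sheaf $\widetilde{\mathcal D}$ is an Azumaya algebra of rank $p^{2\dim\mathcal B}$ over the variety of triples $(x,\chi',\mu)$. Here $\chi'$ kills $\n_x\cap\g_0$ and induces $\chi_\mu$ on $\h$, and the first two coordinates are Frobenius twisted.

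Let $\mathcal A_\mu$ be its restriction to $Y_\mu^{(1)}\times\{(\chi,\mu)\}$, and let $Fr:Y_\mu\to Y_\mu^{(1)}$ be the Frobenius map. As a right $\mathcal O_{\mathcal B}$-module, $\widetilde{\mathcal D}$ has fibres $U(\g_0)/U(\g_0)(\n_x\cap\g_0)$. Restrict it to $Y_\mu$ and reduce modulo the central character $(\chi,\mu)$. The result is a bundle $\mathcal M_0(\mu')$, with $\mu'\in\mu+\Lambda$, carrying an action of $Fr^*\mathcal A_\mu$. Its rank is $p^{\dim\mathcal B}$, so it splits this algebra. Thus every coherent $Fr^*\mathcal A_\mu$-module has the form $\mathcal F\otimes\mathcal M_0(\mu')$.

The map $Fr_*$ from such modules to coherent $\mathcal A_\mu$-modules is surjective on rational Grothendieck groups. This follows by induction on the support. Indeed, at the generic point of an irreducible subvariety $\mathcal A_\mu$ has a unique simple module, and pull-back followed by push-forward multiplies its class by a positive integer. Consequently the Euler characteristic of every coherent $\mathcal A_\mu$-module lies in the image of $j_0$.

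Now let $E$ be a finite-dimensional $U_\chi(\g_0)$-module. Consider the Chevalley--Eilenberg complex $\bigwedge^\bullet\n^\circ\otimes E$ on $\mathcal B$, with the diagonal action of $\g_0$. The bundle $\n^\circ$ acts trivially on its homology sheaves, so they are $\widetilde{\mathcal D}$-modules. They are coherent over $\mathcal O_{\mathcal B}$ and have $p$-character $\chi$. Hence they have finite filtrations by coherent $\mathcal A_\mu$-modules.

The Euler characteristic of the complex therefore lies in the image of $j_0$. It equals
\[\sum_{i,k}(-1)^{i+k}\bigl[H^k(\mathcal B,\textstyle\bigwedge^i\n^\circ)\otimes E\bigr]=|W|\,[E].\]
The last equality is Weyl's character formula, applied to the exterior powers of the cotangent bundle $\n^\circ$.
\end{proof}

\subsection{The number of simple supermodules}
For $\lambda\in\h^*$ let $n_\chi(\lambda)$ be the number of simple $U_\chi(\g_0)$-modules on which $U(\g_0)^{G_{ev}}=S^W$ acts by evaluation at $\lambda$.

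\begin{theorem}\label{count}
There is an element $\sigma\in\mathbb Q[X]^W$, acting invertibly on $\mathcal G_0$, such that $\sigma^{-1}\Res$ maps $\mathcal G^B$ isomorphically onto $\mathcal G_0^B$ for every block $B$ of $U_\chi(\g)$. In particular, the number of simple supermodules in $B$, up to parity shift, is
\[\sum_{\lambda\in B/W}n_\chi(\lambda).\]
\end{theorem}
\begin{proof}
The operators $e^{p\nu}$ preserve each $\mathcal K_\mu$ and are unipotent on it, being given by line bundles. Hence $\mathbb Q[X]$ acts on $\mathcal K$ through $R=\mathbb Q[X]/\mathfrak a^s$ for some $s$, where $\mathfrak a$ is generated by all $e^{p\nu}-1$.

For $\nu\in\frac12X$ define
\[e^\nu=e^{(p+1)\nu}\bigl(e^{2p\nu}\bigr)^{-1/2}\in R,\]
where the second factor is given by the binomial series. This extends $\nu\mapsto e^\nu$ to a $W$-equivariant homomorphism $\frac12X\to R^\times$. The operator $e^\nu$ maps $\mathcal K_\mu$ isomorphically onto $\mathcal K_{\mu+\nu}$.

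The element
\[\prod_{\alpha\in\Phi_1^+}(e^{\alpha/2}+e^{-\alpha/2})=e^{\rho_1}\prod_{\alpha\in\Phi_1^+}(1+e^{-\alpha})\]
of $R$ is $W$-invariant. Lift it to $\sigma\in\mathbb Q[X]^W$. In $R$ we have $\sigma^2=f$. By Lemmas \ref{span} and \ref{restriction}, $\sigma$ is invertible on $\mathcal G_0$, and $\Theta=\sigma^{-1}\Res$ is an isomorphism.

Formula \eqref{pbw} now reads $\Theta\circ j=j_0\circ e^{-\rho_1}$. Let $\mu+\rho_0\in B$. Then $(\mu+\rho_1)+\rho\in B$, and \eqref{where} gives
\[j_0(\mathcal K_\mu)=\Theta\, j(\mathcal K_{\mu+\rho_1})\subset\Theta(\mathcal G^B).\]
By Lemma \ref{span} and \eqref{where}, these subspaces $j_0(\mathcal K_\mu)$ span $\mathcal G_0^B$. Thus $\mathcal G_0^B\subset\Theta(\mathcal G^B)$ for every $B$. Both families of subspaces give direct sum decompositions of $\mathcal G_0$, so all these inclusions are equalities.
\end{proof}

\begin{rem}
The numbers $n_\chi(\lambda)$ are computed geometrically in \cite{bmr} when $p$ exceeds the Coxeter number of $\g_0$. For example, for nilpotent $\chi$ and regular $\lambda\in\Lambda$, the number $n_\chi(\lambda)$ is the sum of the Betti numbers of the Springer fibre of $\chi$. Theorem \ref{count} carries this solution of Lusztig's counting conjecture over to all blocks of $\g$, including the atypical ones.
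\end{rem}

\section{The center for $GL(m|n)$}

Let $G=GL(m|n)$. Use the coordinates $x_i=(\lambda,\epsilon_i)$ and $y_j=(\lambda,\delta_j)$ on $\h^*$, where $(\epsilon_i,\epsilon_i)=1=-(\delta_j,\delta_j)$. The root $\alpha=\epsilon_i-\delta_j$ is orthogonal to $\lambda$ when $x_i=y_j$, and adding $\alpha$ increases both coordinates by one. We have $A=K[a_1,\dots,a_m,b_1,\dots,b_n]$, where $a_i=x_i^p-x_i$ and $b_j=y_j^p-y_j$.

Let $\mathfrak M$ be the disjoint union of the smooth complex Nakajima quiver varieties of type $A_{p-1}$ with framing $m\varpi_1+n\varpi_{p-1}$. The group $\mathbf G=GL_m(\mathbb C)\times GL_n(\mathbb C)$ acts on it. Let $\mathbf T$ be its diagonal torus. We take cohomology with coefficients in $K$, and identify $H_{\mathbf T}^*(pt)$ with $A$ and $H_{\mathbf G}^*(pt)$ with $A^W$.

We use two facts from \cite[Sections 4 and 7]{nak}.
\begin{enumerate}
\item[(N1)] The integral cohomology of $\mathfrak M$ is even and torsion-free. So $H^*_{\mathbf G}(\mathfrak M)$ is free over $A^W$, and $H^*_{\mathbf T}(\mathfrak M)=A\otimes_{A^W}H^*_{\mathbf G}(\mathfrak M)$.
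\item[(N2)] The fixed locus of a subgroup of $\mathbf T$ is the product of the quiver varieties framed by its eigenspaces in $\mathbb C^m\oplus\mathbb C^n$.
\end{enumerate}
The variety with framing $\varpi_1$ consists of $p$ points, labelled by the weights $e_r$, $r\in\Fp$, of the natural $\mathfrak{sl}_p$-module. For the framing $\varpi_{p-1}$ the labels are $-e_r$. Thus $\mathfrak M^{\mathbf T}$ is identified with $\Lambda$. The point $\mu$ lies in the component of weight $\sum_ie_{x_i(\mu)}-\sum_je_{y_j(\mu)}$.

Let $\Gamma$ be the algebra of tuples $(f_\mu)_{\mu\in\Lambda}$ of elements of $A$ such that
\begin{equation}\label{gkm}
f_{\mu+\epsilon_i-\delta_j}\equiv f_\mu\pmod{a_i-b_j}\qquad\text{whenever }x_i(\mu)=y_j(\mu).
\end{equation}
The group $W$ acts on $\Gamma$ through its actions on $\Lambda$ and $A$.

\begin{lm}\label{quiver}
Restriction to the fixed points is an isomorphism $H^*_{\mathbf G}(\mathfrak M)\simeq\Gamma^W$.
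\end{lm}
\begin{proof}
We use the argument of Chang and Skjelbred \cite{cs}. By (N1), $H_{\mathbf T}^*(\mathfrak M)$ is the intersection of its localizations at the primes $\q\subset A$ of height one. By (N2), all stabilizers in $\mathbf T$ are subtori defined by equalities between coordinates.

A prime $\q$ contains at most one difference of two of the variables $a_i,b_j$, up to sign. By the localization theorem, after localizing at $\q$ we may replace $\mathfrak M$ by the fixed locus of the kernel of that difference. If there is no such difference, we may replace it by $\mathfrak M^{\mathbf T}$.

For the framings $2\varpi_1$ and $2\varpi_{p-1}$, the components are points and copies of $T^*\mathbb P^1$. They impose the congruences $f_{s\mu}\equiv f_\mu$ modulo $a_i-a_k$ or $b_j-b_k$, where $s$ is the corresponding transposition.

For the framing $\varpi_1+\varpi_{p-1}$, the components are points and the minimal resolution of the singularity $A_{p-1}$. The latter retracts onto a chain of projective lines through the $p$ fixed points of weight zero. The torus acts on each line with weight $\pm(a_i-b_j)$. This imposes \eqref{gkm}.

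These congruences therefore describe $H_{\mathbf T}^*(\mathfrak M)$. Those of the first kind hold automatically for $W$-invariant tuples. Finally, $H^*_{\mathbf G}(\mathfrak M)=H^*_{\mathbf T}(\mathfrak M)^W$ by (N1).
\end{proof}

The following theorem is an analogue of Soergel's description \cite{soe} of the center of a block of category $\mathcal O$ by the cohomology of a flag variety.

\begin{theorem}
Let $G=GL(m|n)$. The $A^W$-algebras $Z_{HC}$ and $H^*_{\mathbf G}(\mathfrak M)$ have isomorphic completions at every maximal ideal of $A^W$. Consequently, $Z$ is a free $Z_p$-module of rank $p^{m+n}$, and it is Cohen--Macaulay.
\end{theorem}
\begin{proof}
Let $\chi$ be a closed point of $\Spec A$, with stabilizer $W'\subset W$. Choose $\lambda$ with $\chi_\lambda=\chi$ such that any two of its $m+n$ coordinates that are congruent modulo $\Fp$ are equal. Then $W'$ fixes $\lambda$.

The map $\h^*\to\Spec A$ is \'etale. So the points $\lambda+\mu$ give a $W'$-equivariant identification $S\otimes_A\widehat A_\chi=\prod_{\mu\in\Lambda}\widehat A_\chi$.

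If $a_i-b_j$ is nonzero at $\chi$, then the root $\epsilon_i-\delta_j$ imposes no condition on the completion of either $J$ or $\Gamma$. Otherwise $x_i(\lambda)=y_j(\lambda)$. The hyperplane $x_i=y_j$ then passes through $\lambda+\mu$ exactly when $x_i(\mu)=y_j(\mu)$, and its local equation there is $a_i-b_j$. So the condition defining $J$ becomes \eqref{gkm}.

Thus $J\otimes_A\widehat A_\chi\simeq\Gamma\otimes_A\widehat A_\chi$. Taking $W'$-invariants gives an isomorphism between the completions of $I$ and $\Gamma^W$. The first statement follows from Theorem \ref{center} and Lemma \ref{quiver}.

By (N1), $I$ is therefore projective of rank $|\Lambda|=p^{m+n}$ over the polynomial algebra $A^W$. It is free by the Quillen--Suslin theorem. Hence $Z=Z_p\otimes_{A^W}I$ is free over $Z_p$.
\end{proof}

Taking $\chi=0$, we see that the blocks of $u(\mathfrak{gl}(m|n))$ correspond to the connected components of $\mathfrak M$. We do not know whether $Z$ is always free over $Z_p$ for the other supergroups considered here.

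\end{document}
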